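\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Am}{\mathcal{A}^{\mathrm m}}

\begin{document}

\begin{center}
{\large\bf On the fibres of the attractor of the semi-dissipative Boussinesq equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Sun proved that the weak $\sigma$-attractor $\A$ of the 2D viscous, non-diffusive Boussinesq equations projects onto the whole temperature space. We study when this projection is one-to-one. Over a small ball of the Lorentz space $L^{2,1}$, hence of any $L^p$ with $p>2$, it is bijective and $\A$ is an exponentially attracting graph. Over a small ball of $L^2$ its fibres are exponentially small in the Grashof number. Above the Grashof number $2\pi^2/\sqrt3$ injectivity fails, and some fibre contains infinitely many disjoint circles. For mirror-symmetric flows of any size with temperature in $L^{2,1}$, the temperature and finitely many velocity modes determine the state.
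\end{abstract}

\section{Introduction}

The Boussinesq equations describe a fluid driven by buoyancy. We consider their semi-dissipative version on the torus $\Omega=\mathbb R^2/(L\mathbb Z^2)$:
\begin{equation}\label{B}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla p-\nu\Delta u=\theta e_2,\\
\partial_t\theta+u\cdot\nabla\theta=0,\\
\nabla\cdot u=0.
\end{cases}
\end{equation}
The velocity $u=(u_1,u_2)$ and the temperature $\theta$ have zero mean, and the system is globally well posed in $\HH\times L^2$ \cite{DP}, where $\HH$ is the space of divergence-free $L^2$ fields. Put $\lambda_1=(2\pi/L)^2$. We measure length, time and temperature in the units $\lambda_1^{-1/2}$, $(\nu\lambda_1)^{-1}$ and $\nu^2\lambda_1^{3/2}$. Thus from now on
\[
\nu=1,\qquad L=2\pi,
\]
and the conserved norm $\|\theta\|_2$ is the Grashof number.

Because of this conservation law there is no bounded absorbing set. Biswas, Foias and Larios introduced a substitute for the global attractor, the weak $\sigma$-attractor.

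\begin{Lemma}[\cite{BFL}]
Let $\A$ be the union of all bounded complete trajectories of \eqref{B} in $\HH\times L^2$, and let $\A_r$ be the weak $\omega$-limit set of $\{\|u\|_2\le2r,\ \|\theta\|_2\le r\}$. Then $\A_r$ is weakly compact and invariant, $\A=\bigcup_{r\ge0}\A_r$, and $\A$ attracts bounded sets in the weak topology.
\end{Lemma}

He and Sun \cite{HS} showed that the velocity is attracted strongly in $H^1$. The paper \cite{BFL} asks how large the image of $\A$ under $P_\theta(u,\theta)=\theta$ is, and whether the pieces $\A_r$ are finite dimensional in some sense. Li and Sun showed that even the velocity projection of $\A_r$ has infinite dimension for $r>0$, and they settled the first question.

\begin{Theorem}[\cite{LS}]\label{LSthm}
$P_\theta\A=L^2$.
\end{Theorem}

In other words, every fibre
\[
F(\theta):=\{u\in\HH:(u,\theta)\in\A\}
\]
is nonempty. This leaves open whether the temperature determines the velocity on $\A$. We use the Lorentz norm
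\[
\|\theta\|_{2,1}=\int_0^\infty|\{|\theta|>s\}|^{1/2}\,ds .
\]
It is conserved by \eqref{B}, and $\|\theta\|_2\le\|\theta\|_{2,1}\le C_p\|\theta\|_p$ for $2<p\le\infty$. Our main result is the following.

\begin{Theorem}\label{main}
There are absolute constants $c_0,c,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\|\theta\|_{2,1}\le c_0$, then $F(\theta)$ is a single point $\Phi(\theta)$. On this ball $\Phi$ is continuous from $L^2$ to $H^2$, and
\[
\|\Phi(\theta)-\Phi(\tilde\theta)\|_{H^{-1/2}}\le3\|\theta-\tilde\theta\|_{H^{-3/2}} .
\]
Every solution with $\|\theta(0)\|_{2,1}\le c_0$ and arbitrary $u(0)\in\HH$ satisfies
\[
\|u(t)-\Phi(\theta(t))\|_{H^2}\le Ce^{-(t-t_0)/24}\qquad\text{for }t\ge t_0=t_0(\|u(0)\|_2).
\]
\item[(ii)] If $0<r\le c_0$ and $\|\theta\|_2\le r$, the diameter of $F(\theta)$ in $H^2$ is at most $Ce^{-c/r^2}$.
\item[(iii)] If $r>2\pi^2/\sqrt3$, then $P_\theta$ is not injective on $\A_r$. The ball $\|\theta\|_2<r$ contains a bounded function whose fibre contains infinitely many disjoint circles. For each $m$ it also contains a trigonometric polynomial whose fibre has at least $m$ points.
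\end{enumerate}
\end{Theorem}

The temperatures in (iii) are explicit. Let $\Sigma=\Sigma(x_2)$ be the odd, $\pi$-periodic sawtooth with
\[
\Sigma=x_2-\tfrac\pi2\quad\text{for }0<x_2<\pi,\qquad\text{so that}\quad\|\Sigma\|_2=\pi^2/\sqrt3 .
\]
System \eqref{B} is invariant under the two reflections
\[
(u_1,u_2,\theta)\mapsto(u_1,-u_2,-\theta)(x_1,-x_2),\qquad
(u_1,u_2,\theta)\mapsto(-u_1,u_2,\theta)(-x_1,x_2).
\]
We call fields fixed by the first one \emph{mirror-symmetric}, and fields fixed by both \emph{doubly symmetric}. Mirror-symmetric solutions are flows in the free-slip channel $0<x_2<\pi$. Let $\Am\subset\A$ be the union of the mirror-symmetric bounded complete trajectories.

\begin{Theorem}\label{saw}
There is $\epsilon_0>0$ such that the following hold.
\begin{enumerate}
\item[(a)] If $0<\kappa\le2$ and $(u,\kappa\Sigma)\in\Am$, then $u=0$.
\item[(b)] Let $2n^4<\kappa<(2+\epsilon_0)n^4$ for some integer $n\ge1$; this covers all large $\kappa$. Then there are nonzero $u^j\to0$ with $(u^j,\kappa\Sigma)\in\Am$. Their horizontal translates form infinitely many disjoint circles in $F(\kappa\Sigma)$.
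\item[(c)] Let $2<\kappa<2+\epsilon_0$ and $m\in\mathbb N$. Then $F(\theta)$ has at least $m$ points for every doubly symmetric $\theta$ that is sufficiently close to $\kappa\Sigma$ in $L^2$.
\end{enumerate}
\end{Theorem}

On $\Am$, only finitely many velocity coordinates have to be added to restore injectivity. Let $P_N$ be the projection onto the first $N$ Stokes eigenfunctions.

\begin{Theorem}\label{fin}
For each $R>0$ there are $N$ and $C_R$ such that
\[
\|u-\tilde u\|_{H^{-1/2}}\le C_R\big(\|P_N(u-\tilde u)\|_2+\|\theta-\tilde\theta\|_{H^{-3/2}}\big)
\]
whenever $(u,\theta),(\tilde u,\tilde\theta)\in\Am$ and $\|\theta\|_{2,1},\|\tilde\theta\|_{2,1}\le R$. In particular, the fibres of $\Am$ over such temperatures have fractal dimension at most $5N/4$ in $\HH$.
\end{Theorem}

These results have the following consequences.
\begin{itemize}
\item[-] Let $G_p$ be the supremum of the radii $g$ such that $P_\theta$ is bijective over $\{\|\theta\|_p\le g\}$. Then
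\[
0<G_p\le2\|\Sigma\|_p<\infty\qquad\text{for every }2<p\le\infty .
\]
The upper bound also holds for $p=2$. We do not decide whether $G_2>0$; Theorem \ref{main}(ii) is what we prove in that direction.
\item[-] The semigroup is not asymptotically compact in norm \cite{LS}. Nevertheless, in the regime of Theorem \ref{main}(i) the norm distance from a solution to $\A$ decays exponentially.
\item[-] The infinite dimension of $\Am$ over a ball of $L^{2,1}$ comes from the temperature alone. For these flows this is a positive answer to the second question of \cite{BFL}.
\end{itemize}

The picture behind the proofs is the damped pendulum. Its attractor is a graph over the angle when the damping is strong, and it spirals into the rest state when the damping is weak. Mora and Sol\`a-Morales \cite{MS} found a related dichotomy for inertial manifolds of damped wave equations. For small temperatures we use the cone method of inertial manifold theory \cite{MPS}, in negative Sobolev norms. At $\kappa=2$ the lowest internal wave over $\kappa\Sigma$ is critically damped. For $\kappa$ slightly larger, we show that a connected set of trajectories in $\A$ must wind around this state infinitely often. The connected set comes from a continuation argument; degree theory was first applied to $\A$ in \cite{LS}, through a Galerkin system.

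Section \ref{s2} collects notation and estimates. Section \ref{s3} treats \eqref{B} with the temperature prescribed at the final time. Theorems \ref{main} and \ref{saw} are proved in Section \ref{s4}. Section \ref{s5} contains the proof of Theorem \ref{fin} and the questions that remain.

\section{Preliminaries}\label{s2}

\subsection{Notation and function spaces}

All function spaces consist of mean-free periodic functions. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $\Lambda=(-\Delta)^{1/2}$, and $\|f\|_{H^s}=\|\Lambda^sf\|_2$, discarding the mean of $f$ if necessary. Let $P_\sigma$ be the Leray projection, $V=\HH\cap H^1$, $A=-\Delta$ the Stokes operator, and $B(u,v)=P_\sigma(u\cdot\nabla v)$. We often use the embeddings $H^{1/2}\subset L^4$ and $L^{4/3}\subset H^{-1/2}$. Constants $c,C$ are absolute unless a subscript indicates otherwise. The Stokes velocity of $\theta$ is
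\[
\mathcal S\theta=A^{-1}P_\sigma(\theta e_2).
\]
A \emph{past} is a solution of \eqref{B} on $(-\infty,0]$ that is bounded in $\HH\times L^2$.

\subsection{Some known results and a priori estimates}

\begin{Theorem}[\cite{DP}; see \cite{BFL} for the periodic statement]
For data in $\HH\times L^2$, system \eqref{B} has a unique solution with $u\in C([0,\infty);\HH)\cap L^2_{\rm loc}([0,\infty);V)$ and $\theta\in C([0,\infty);L^2)$. If $u(0)\in V$, then $u\in C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);H^2)$.
\end{Theorem}

\begin{Theorem}[\cite{DL}]\label{DLthm}
Let $I$ be an interval, $t_0\in I$, $u\in L^2_{\rm loc}(I;V)$, $f\in L^1_{\rm loc}(I;L^2)$ and $\vartheta\in L^2$. The problem $\partial_t\theta+\nabla\cdot(u\theta)=f$, $\theta(t_0)=\vartheta$, has a unique solution in $L^\infty_{\rm loc}(I;L^2)$. It belongs to $C(I;L^2)$ and satisfies $\frac d{dt}\|\theta\|_2^2=2\langle f,\theta\rangle$. If $f=0$, its distribution function is constant in time.
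\end{Theorem}

\begin{Theorem}[Continuation theorem \cite{LeS,Br}]\label{cont}
Let $\mathcal K$ be a nonempty compact convex subset of a Banach space, and let $\mathcal T:[-1,1]\times\mathcal K\to\mathcal K$ be continuous. Then $\{(\tau,u):\mathcal T(\tau,u)=u\}$ has a connected subset that meets both $\{-1\}\times\mathcal K$ and $\{1\}\times\mathcal K$.
\end{Theorem}

The energy and enstrophy identities on the torus give
\begin{equation}\label{en}
\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le\|\theta\|_2^2,\qquad
\frac d{dt}\|\nabla u\|_2^2+\|Au\|_2^2\le\|\theta\|_2^2 .
\end{equation}
Hence every past satisfies $\|u\|_2\le\|\nabla u\|_2\le\|\theta\|_2$. The set $\A$ consists of the values of pasts at time $0$, and $\A_r=\A\cap\{\|\theta\|_2\le r\}$.

We need two estimates of Kato--Ponce type \cite{KP}, and include their short proofs.

\begin{Lemma}
For mean-free $g,\psi$ and divergence-free $v$,
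\begin{align}
\|fg\|_{H^{1/2}}&\le C(\|f\|_\infty+\|\nabla f\|_2)\|g\|_{H^{1/2}},\label{prod}\\
|\langle v\cdot\nabla\psi,\Lambda^3\psi\rangle|&\le C(\|\nabla v\|_\infty+\|v\|_{H^2})\|\psi\|_{H^{3/2}}^2 .\label{comm}
\end{align}
\end{Lemma}

\begin{proof}
By mollification we may assume that all functions are smooth. With $\delta_hf=f(\cdot+h)-f$, we have $\langle f,\Lambda g\rangle=c\int_{\mathbb R^2}\langle\delta_hf,\delta_hg\rangle|h|^{-3}dh$. Since $\delta_h(fg)=f(\cdot+h)\delta_hg+g\,\delta_hf$, estimate \eqref{prod} follows from
\[
\int\|\delta_hf\|_4^2\,|h|^{-3}dh\le C\int\|\delta_hf\|_{H^{1/2}}^2|h|^{-3}dh=C\|\nabla f\|_2^2 .
\]
For \eqref{comm}, write
\[
\langle v\cdot\nabla\psi,\Lambda^3\psi\rangle=\sum_j\langle\partial_jv\cdot\nabla\psi,\Lambda\partial_j\psi\rangle+\sum_j\langle v\cdot\nabla\partial_j\psi,\Lambda\partial_j\psi\rangle .
\]
The first sum is controlled by \eqref{prod}. In the second, put $g=\partial_j\psi$ and use $\delta_h(v\cdot\nabla g)=v\cdot\nabla_x\delta_hg+\delta_hv\cdot\nabla_h\delta_hg$. Integration by parts in $x$ and in $h$ gives
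\[
|\langle v\cdot\nabla g,\Lambda g\rangle|=\frac{3c}2\Big|\iint\frac{\delta_hv\cdot h}{|h|^5}|\delta_hg|^2\,dx\,dh\Big|\le C\|\nabla v\|_\infty\|g\|_{H^{1/2}}^2 .\qedhere
\]
\end{proof}

The next lemma uses the familiar device of subtracting the buoyancy-driven part of the velocity; compare \cite{HKR,KW}.

\begin{Lemma}\label{reg}
Let $r\le R$, and let a solution satisfy $\|\theta\|_2\le r$ and $\|u\|_2\le2r$ on $[t-4,t]$. Then at time $t$
\begin{equation}\label{regb}
\|u\|_{H^2}+\|u-\mathcal S\theta\|_{H^{5/2}}\le C_Rr,\qquad\|\nabla u\|_\infty\le C\|\theta\|_{2,1}+C_Rr .
\end{equation}
In particular \eqref{regb} holds along every past with $\|\theta\|_2\le r$.
\end{Lemma}

\begin{proof}
By \eqref{en}, $\|\nabla u\|_2\le Cr$ on $[t-3,t]$. The field $v=u-\mathcal S\theta$ solves
\[
\partial_tv+Av=f:=-B(u,u)+\mathcal S\nabla\cdot(u\theta).
\]
Duhamel's formula gives $\|v(s)\|_{H^{\alpha+7/4}}\le C\|v(s-1)\|_2+C\sup_{[s-1,s]}\|f\|_{H^\alpha}$ for $\alpha\in\{-\frac12,\frac14,1\}$. We apply it three times, with all bounds of the form $C_Rr$.

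First, $u\cdot\nabla u$ and $u\theta$ are bounded in $L^{4/3}$, so $f$ is bounded in $H^{-1/2}$. Thus $u$ is bounded in $H^{5/4}$ on $[t-2,t]$. This space is an algebra contained in $L^\infty$, so $f$ is bounded in $H^{1/4}$, and $u$ is bounded in $H^2$ on $[t-1,t]$. Then $f$ is bounded in $H^1$, which bounds $v(t)$ in $H^{5/2}$.

Finally, the kernel of $\nabla\mathcal S$ is $O(|x|^{-1})$, and $\int_E|x-y|^{-1}dy\le C|E|^{1/2}$. The layer-cake formula gives $\|\nabla\mathcal S\theta\|_\infty\le C\|\theta\|_{2,1}$, while $\|\nabla v\|_\infty\le C\|v\|_{H^{5/2}}$.
\end{proof}

\section{Boussinesq system with prescribed final temperature}\label{s3}

We first strengthen Theorem \ref{LSthm}: every segment of temperatures lifts to a connected set of pasts. Pasts carry the topology of locally uniform convergence in $\HH\times L^2$.

\begin{Theorem}\label{lift}
Let $\vartheta_\tau=\vartheta+\tau\vartheta'$, where $\vartheta,\vartheta'\in L^2$. There is a connected set $\mathcal C$ of pasts whose temperatures at time $0$ fill exactly the segment $\{\vartheta_\tau:|\tau|\le1\}$. If $\vartheta$ and $\vartheta'$ are doubly symmetric, the pasts can be chosen doubly symmetric.
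\end{Theorem}

\begin{proof}
Let $R=\max_\tau\|\vartheta_\tau\|_2$, and let $\mathcal K$ be the set of $u:(-\infty,0]\to\HH$ with
\[
\|\nabla u(t)\|_2\le R,\qquad\|u(t)-u(s)\|_{H^{-1}}\le R'|t-s| ,
\]
where $R'$ is chosen below. This set is convex. By the Arzel\`a--Ascoli theorem it is compact for the norm $\sup_{t\le0}e^t\|u(t)\|_2$.

Given $(\tau,u)$, let $\theta$ solve $\partial_t\theta+\nabla\cdot(u\theta)=0$ on $(-\infty,0]$ with $\theta(0)=\vartheta_\tau$. Consider the linear equation
\[
\partial_t\omega+\nabla\cdot(u\omega)-\Delta\omega=\partial_1\theta .
\]
Its mean-free solutions in $L^2_{\rm loc}H^1$ satisfy $\frac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2\le R^2$, and the difference of two of them decays exponentially. Starting from zero at time $-T$ and letting $T\to\infty$, we obtain its unique bounded solution on $(-\infty,0]$, and $\|\omega\|_2\le R$. Let $U=\mathcal T(\tau,u)$ be the field in $V$ with vorticity $\omega$. Then $\|\nabla U\|_2\le R$ and
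\[
\|\partial_tU\|_{H^{-1}}\le2R+C\|u\omega\|_{4/3}\le2R+CR^2=:R' .
\]
So $\mathcal T$ maps into $\mathcal K$.

Let $(\tau_n,u_n)\to(\tau,u)$. The functions $\theta_n$ are bounded in $L^2$ and uniformly Lipschitz in time with values in $H^{-3/2}$. Every limit point solves the transport problem for $(\tau,u)$, so $\theta_n\to\theta$ in $C_{\rm loc}H^{-3/2}$ by Theorem \ref{DLthm}. The $L^2$ norms converge as well, so $\theta_n\to\theta$ in $C_{\rm loc}L^2$. In the same way, every weak limit point of $\omega_n$ is the bounded solution $\omega$. As $\mathcal K$ is compact, $U_n\to U$.

Thus $\mathcal T$ is continuous. A fixed point $u$, together with its $\theta$, is a past that depends continuously on $(\tau,u)$. Theorem \ref{cont} gives $\mathcal C$. In the symmetric case we restrict to the doubly symmetric elements of $\mathcal K$, which $\mathcal T$ preserves by uniqueness.
\end{proof}

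Next we compare two solutions $(u,\theta)$ and $(\tilde u,\tilde\theta)$. Put $w=u-\tilde u$, $\zeta=\theta-\tilde\theta$, and
\[
X=\|w\|_{H^{-1/2}}^2,\qquad D=\|w\|_{H^{1/2}}^2\ge X,\qquad Y=\|\zeta\|_{H^{-3/2}}^2 .
\]
The differences solve
\begin{equation}\label{diff}
\partial_tw+Aw=P_\sigma(\zeta e_2)-P_\sigma\nabla\cdot(u\otimes w+w\otimes\tilde u),\qquad
\partial_t\zeta=-\nabla\cdot(u\zeta+w\tilde\theta).
\end{equation}

\begin{Lemma}\label{difflem}
Suppose that $\|\theta\|_2,\|\tilde\theta\|_2\le r\le R$ and that both solutions satisfy \eqref{regb}. Then, for every $M\ge2$,
\begin{align}
\dot X+2D&\le2\sqrt{YD}+C_RrD,\label{X}\\
|\dot Y|&\le C_R(\|\theta\|_{2,1}+r)Y+Cr\sqrt{YD},\label{Y1}\\
|\dot Y|&\le C_Rr\sqrt{\ln M}\,Y+Cr\sqrt{YD}+C_Rr^2M^{-3/2}\sqrt Y.\label{Y2}
\end{align}
\end{Lemma}

\begin{proof}
Pair the first equation of \eqref{diff} with $\Lambda^{-1}w$. The nonlinear term is at most $(\|u\|_2+\|\tilde u\|_2)\|w\|_4\|\nabla\Lambda^{-1}w\|_4\le C_RrD$, and \eqref{X} follows.

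Let $\psi=\Lambda^{-3}\zeta\in H^3$, so that $\|\psi\|_{H^{3/2}}^2=Y$ and $\|\nabla\psi\|_4\le C\sqrt Y$. Since $\partial_t\zeta$ is bounded in $H^{-1}$,
\[
\tfrac12\dot Y=\langle u\cdot\nabla\psi,\Lambda^3\psi\rangle+\langle w\tilde\theta,\nabla\psi\rangle .
\]
The last term is at most $\|w\|_4\|\tilde\theta\|_2\|\nabla\psi\|_4\le Cr\sqrt{YD}$. Now \eqref{comm} and \eqref{regb} give \eqref{Y1}.

For \eqref{Y2}, split $u=u^\flat+u^\sharp$, where $u^\flat$ contains the frequencies $|k|\le M$. Apply \eqref{comm} to $u^\flat$, using $\|\nabla u^\flat\|_\infty\le C\sqrt{\ln M}\|u\|_{H^2}$. The other part contributes at most $\|u^\sharp\|_4\|\zeta\|_2\|\nabla\psi\|_4\le C_RM^{-3/2}r^2\sqrt Y$.
\end{proof}

\section{Structure of $\A$}\label{s4}

\subsection{$\A$ is a graph over small temperatures}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
We use Lemma \ref{difflem} with $R=1$. If $r\le c_0$ and $c_0$ is small, \eqref{X} gives $\dot X\le-D+2Y$. We also have
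\[
|\dot Y|\le\tfrac1{16}(Y+D)+\varrho .
\]
In case (i) this holds with $\varrho=0$, by \eqref{Y1} with $r=c_0$. In case (ii) it holds with $\varrho=Ce^{-c/r^2}$, by \eqref{Y2} with $\ln M=c_1/r^2$; here we first fix a small $c_1$ and then decrease $c_0$. Therefore $q=X-8Y$ satisfies
\begin{equation}\label{cone}
\dot q\le-\tfrac12D+\tfrac52Y+8\varrho\le-\tfrac12q+8\varrho .
\end{equation}
For two pasts $q$ is bounded, so integration from $-\infty$ yields
\begin{equation}\label{lip}
X(0)\le8Y(0)+16\varrho .
\end{equation}
In case (i), this and Theorem \ref{LSthm} give the existence and uniqueness of $\Phi(\theta)$ and the Lipschitz bound. By \eqref{regb}, $u-\mathcal S\theta$ is bounded in $H^{5/2}$ on $\A_1$. The inequality
\begin{equation}\label{interp}
\|f\|_{H^2}\le\|f\|_{H^{-1/2}}^{1/6}\|f\|_{H^{5/2}}^{5/6}
\end{equation}
then shows that $\Phi-\mathcal S$, and hence $\Phi$, is continuous from $L^2$ to $H^2$. Two velocities in the same fibre differ by a bounded element of $H^{5/2}$, so \eqref{lip} and \eqref{interp} also prove (ii).

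Now take any solution with $\|\theta(0)\|_{2,1}\le c_0$. By \eqref{en} and Lemma \ref{reg}, it satisfies \eqref{regb} with $r=c_0$ from some time $t_0(\|u(0)\|_2)$ on. Fix $t\ge t_0$, and compare it on $[t_0,t]$ with a bounded complete trajectory that passes through $(\Phi(\theta(t)),\theta(t))$ at time $t$. Then $Y(t)=0$, and \eqref{cone} gives $X(t)\le Ce^{-(t-t_0)/2}$. We conclude by \eqref{interp}.
\end{proof}

\subsection{$\A$ spirals around a stratified state}

Let $\beta=\sqrt\kappa$ and write $\theta=\kappa\Sigma+\beta\xi$. A mirror-symmetric velocity has $u_2=0$ on the lines $x_2\in\pi\mathbb Z$, where $\Sigma$ jumps. Hence $\nabla\cdot(u\Sigma)=u_2$ in distributions. Moreover $\Sigma e_2$ is a gradient. For mirror-symmetric fields, \eqref{B} is therefore equivalent to the linearly stratified system (compare \cite{DWZZ})
\begin{equation}\label{S}
\partial_tu+Au+B(u,u)=\beta P_\sigma(\xi e_2),\qquad\partial_t\xi+u\cdot\nabla\xi=-\beta u_2 .
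\end{equation}
By Theorem \ref{DLthm},
\begin{equation}\label{ids}
\frac d{dt}\|u\|_2^2=-2\|\nabla u\|_2^2+2\beta\langle\xi,u_2\rangle,\qquad
\frac d{dt}\|\xi\|_2^2=-2\beta\langle\xi,u_2\rangle .
\end{equation}
In particular,
\begin{equation}\label{E}
E:=\|u\|_2^2+\|\xi\|_2^2\qquad\text{satisfies}\qquad\dot E=-2\|\nabla u\|_2^2 .
\end{equation}
The next estimate is the only information we need about the remote past. It involves no smallness assumption.

\begin{Lemma}\label{global}
Along every mirror-symmetric past, $\|u\|_2^2\le\|\xi\|_2^2+(\kappa-2)_+\|\theta\|_2^2$.
\end{Lemma}

\begin{proof}
A mirror-symmetric $u\in V$ has no Fourier modes with $k_2=0$. For the other modes, $|\hat u_2|^2=k_1^2|k|^{-2}|\hat u|^2$ and $|k|^2-1\ge k_1^2\ge2k_1^2|k|^{-2}$. Thus $\|\nabla u\|_2^2-\|u\|_2^2\ge2\|u_2\|_2^2$. By \eqref{ids}, the bounded function $Q=\|u\|_2^2-\|\xi\|_2^2$ satisfies
\[
\dot Q+2Q=-2\|\nabla u\|_2^2+2\|u\|_2^2+2\kappa\|u_2\|_2^2-2\|\xi-\beta u_2\|_2^2\le2(\kappa-2)\|u_2\|_2^2 .
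\]
Use $\|u_2\|_2\le\|\theta\|_2$ and integrate from $-\infty$.
\end{proof}

From now on $\kappa=2+\epsilon$ with $0<\epsilon<1$, and $\mu=\beta/\sqrt2\in(1,2)$. Doubly symmetric velocities have stream functions spanned by $\sin kx_1\sin jx_2$ with $k,j\ge1$. On this class the first eigenvalue of $A$ is $2$, it is simple, and the next one is $5$. Consider the unit vectors
\[
W=\frac1{\pi\sqrt2}(-\sin x_1\cos x_2,\ \cos x_1\sin x_2),\qquad\varphi=\frac1\pi\cos x_1\sin x_2 .
\]
They satisfy $AW=2W$, $W_2=\varphi/\sqrt2$ and $P_\sigma(\varphi e_2)=W/\sqrt2$. Decompose a doubly symmetric solution orthogonally as
\[
u=aW+v,\qquad\xi=b\varphi+\eta .
\]
Then $\|\nabla v\|_2^2\ge5\|v\|_2^2$. The terms $\langle u\otimes u,\nabla W\rangle$ and $\langle u\xi,\nabla\varphi\rangle$ are $O(E)$, so \eqref{S} gives
\begin{equation}\label{ab}
\dot a=-2a+\mu b+O(E),\qquad\dot b=-\mu a+O(E).
\end{equation}
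Subtracting the resulting equations for $a^2$ and $b^2$ from \eqref{ids}, we get
\begin{equation}\label{veta}
\frac d{dt}\|v\|_2^2=-2\|\nabla v\|_2^2+2\beta\langle\eta,v_2\rangle+O(E^{3/2}),\qquad
\frac d{dt}\|\eta\|_2^2=-2\beta\langle\eta,v_2\rangle+O(E^{3/2}).
\end{equation}
All implied constants are absolute. Define
\[
Z=(a-b)^2+\tfrac14b^2,\qquad Q_1=\|v\|_2^2-2\|\eta\|_2^2-8Z,\qquad Q_2=\|v\|_2^2-3\|\eta\|_2^2+Z .
\]
Note that $Z\simeq a^2+b^2$ and $E\simeq\|v\|_2^2+\|\eta\|_2^2+Z$.

\begin{Lemma}\label{local}
There are absolute constants $\delta,\epsilon_1\in(0,1)$ such that, if $\epsilon\le\epsilon_1$, then at all times with $E\le\delta^2$:
\begin{enumerate}
\item[(1)] $\dot Q_1+4Q_1\le0$ and $\dot Q_2+\frac43Q_2\le0$;
\item[(2)] if $Q_1\le0\le Q_2$, then $-3Z\le\dot Z\le-Z$.
\end{enumerate}
Moreover, without any restriction on $E$, the condition $Q_1\le0\le Q_2$ implies
\begin{equation}\label{dom}
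E\le C_1(a^2+b^2)
\end{equation}
with an absolute constant $C_1$.
\end{Lemma}

\begin{proof}
If $Q_1\le0\le Q_2$, then $3\|\eta\|_2^2\le\|v\|_2^2+Z\le2\|\eta\|_2^2+9Z$. Hence $\|\eta\|_2^2\le9Z$ and $\|v\|_2^2\le26Z$, which proves \eqref{dom}.

Let $\mathcal R$ denote any term of size $O(\epsilon E+E^{3/2})$. By \eqref{ab},
\[
\dot Z=-2Z-\tfrac12b(a-b)+\mathcal R,\qquad|b(a-b)|\le Z .
\]
With \eqref{dom} this gives (2) for small $\delta$ and $\epsilon_1$. With \eqref{veta} it gives
\begin{align*}
\dot Q_1+4Q_1&\le-6\|v\|_2^2+6\sqrt2\|v\|_2\|\eta\|_2-8\|\eta\|_2^2-12Z+\mathcal R,\\
\dot Q_2+\tfrac43Q_2&\le-\tfrac{26}3\|v\|_2^2+8\sqrt2\|v\|_2\|\eta\|_2-4\|\eta\|_2^2-\tfrac16Z+\mathcal R .
\end{align*}
Both quadratic forms are negative definite, since $72<192$ and $128<416/3$. They absorb $\mathcal R$ when $\delta$ and $\epsilon_1$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{saw}]
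Part (a) is Lemma \ref{global} with $\xi(0)=0$. We turn to (b) and (c).

\textbf{Step 1: A connected set of pasts.}
Let $\xi_0=b_0\varphi+\eta_0$ be doubly symmetric, with $\eta_0\perp\varphi$ and $\|\xi_0\|_2\le1$. We look for pasts with $\xi(0)=\xi_0$. Theorem \ref{lift} gives a connected set $\mathcal C$ of doubly symmetric pasts with
\[
\eta(0)=\eta_0,\qquad b(0)\text{ ranging over }[-1,1].
\]
On $\mathcal C$ the norm $\|\theta\|_2$ is bounded by an absolute constant $R$. Fix $\epsilon_0=\min\{\epsilon_1,\delta^2/(3R^2)\}$ and let $\epsilon<\epsilon_0$. By Lemma \ref{global}, $E\ge\delta^2$ implies $\|u\|_2^2-\|\xi\|_2^2\le E/3$. That is,
\begin{equation}\label{entry}
E\ge\delta^2\quad\Longrightarrow\quad\|u\|_2^2\le2\|\xi\|_2^2 .
\end{equation}
Since $Q_2\ge cE-4\|\eta\|_2^2$, there is an absolute constant $C_2\ge C_1$ such that $Q_2(0)>0$ on the open subset
\[
\mathcal G=\{\text{pasts in }\mathcal C\text{ with }E(0)>C_2\|\xi_0\|_2^2\}.
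\]
We assume $C_2\|\xi_0\|_2^2<1$, so that the pasts with $b(0)=\pm1$ belong to $\mathcal G$.

\textbf{Step 2: The entry time.}
For a past in $\mathcal G$, let
\[
t_*=\sup\{t\le0:E(t)\ge\delta^2\}.
\]
If $E<\delta^2$ for all $t\le0$, Lemma \ref{local} would give $Q_2(t)\ge e^{4|t|/3}Q_2(0)\to\infty$, which is impossible. So $t_*$ is finite, and the same lemma gives $Q_2>0$ on $[t_*,0]$. At time $t_*$, \eqref{entry} gives $\|v\|_2^2\le2\|\eta\|_2^2+2b^2$, so $Q_1(t_*)\le0$. Therefore
\[
Q_1\le0<Q_2\quad\text{on }[t_*,0].
\]
By \eqref{dom} and the monotonicity of $E$, the function $z=b+ia$ does not vanish on $[t_*,0]$, and $|z(0)|>|b_0|$.

We claim that
\begin{equation}\label{bne}
b(t_*)\ne0 .
\end{equation}
Otherwise $Z=a^2$ and $Q_2=\|u\|_2^2-3\|\xi\|_2^2$ at time $t_*$. This is nonpositive by \eqref{entry}, a contradiction.

If $E$ were constant on an interval $[t,t_*]$ with $t<t_*$, then $u=0$ there by \eqref{E}. The first equation of \eqref{S} would give $b=0$, contrary to \eqref{bne}. Hence $E>\delta^2$ before $t_*$, while $E<\delta^2$ on $(t_*,0]$. It follows that $t_*$ is continuous on $\mathcal G$, and that the sign of $b(t_*)$ is locally constant.

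\textbf{Step 3: The winding angle.}
Let $\mathcal G_+$ be the part of $\mathcal G$ on which $b(t_*)>0$; it is open and closed in $\mathcal G$. For a past in $\mathcal G_+$, let $\alpha(t)$ be the continuous argument of $z(t)$ on $[t_*,0]$ with $|\alpha(t_*)|<\pi/2$. Then $\Theta=\alpha(0)$ is continuous on $\mathcal G_+$.

Suppose that $t_*<0$. Then $E(t_*)=\delta^2$, and Lemma \ref{local}(2) with \eqref{dom} gives
\begin{equation}\label{decay}
c\,\delta^2e^{-3(t-t_*)}\le E(t)\le C\delta^2e^{-(t-t_*)}\quad\text{on }[t_*,0].
\end{equation}
By \eqref{ab} and \eqref{dom},
\[
\dot\alpha=\frac{b\dot a-a\dot b}{a^2+b^2}=\mu-\sin2\alpha+O(E^{1/2}).
\]
The integral of the error is bounded by \eqref{decay}. Hence
\begin{equation}\label{wind}
(\mu-1)|t_*|-C\le\Theta\le3|t_*|+C .
\end{equation}
This also holds when $t_*=0$.

\textbf{Step 4: Every turn meets the fibre.}
The function $\Psi=\Theta-\arccos(b_0/|z(0)|)$ is continuous on $\mathcal G_+$, and $\Theta-\pi<\Psi<\Theta$. For an integer $j\ge1$, let
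\[
\mathcal O_j=\{\text{pasts in }\mathcal G_+\text{ with }\Psi\le2\pi j\}.
\]
Since $\mu>1$, \eqref{wind} bounds $|t_*|$ on $\mathcal O_j$. By \eqref{decay}, $E(0)\ge E_j$ on $\mathcal O_j$, where $E_j>0$ depends only on $j$ and $\epsilon$.

Assume that $C_2\|\xi_0\|_2^2<E_j$. Then the closure of $\mathcal O_j$ in $\mathcal C$ lies in $\mathcal G$, so $\mathcal O_j$ is closed in $\mathcal C$. The pasts with $b(0)=\pm1$ have $t_*=0$. Those with $b(0)=1$ belong to $\mathcal O_j$, and those with $b(0)=-1$ do not. As $\mathcal C$ is connected, $\mathcal O_j$ cannot be open. So it contains a past with $\Psi=2\pi j$.

For this past, $b(0)=|z(0)|\cos\Theta=b_0$, that is, $\xi(0)=\xi_0$. Also $\Theta\ge2\pi j$, so $t_*<0$, and \eqref{wind} and \eqref{decay} give $E(0)\le Ce^{-2j}$. Its velocity $u^j$ at time $0$ thus satisfies
\begin{equation}\label{uj}
(u^j,\kappa\Sigma+\beta\xi_0)\in\Am,\qquad E_j\le\|u^j\|_2^2+\|\xi_0\|_2^2\le Ce^{-2j}.
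\end{equation}

\textbf{Step 5: Conclusion.}
For (c), choose $j_1<\dots<j_m$ with $Ce^{-2j_{l+1}}<E_{j_l}$. If $\xi_0$ is small enough, \eqref{uj} holds for all these indices and gives $m$ velocities with different norms.

For (b) with $n=1$, take $\xi_0=0$. Then \eqref{uj} holds for every $j$, so $u^j\ne0$ and $u^j\to0$. For general $n$, observe that if $(u,\xi)$ solves \eqref{S}, then
\[
\big(nu(nx,n^2t),\ n\xi(nx,n^2t)\big)
\]
solves \eqref{S} with $n^2\beta$ in place of $\beta$. It is again doubly symmetric, so it gives a past of \eqref{B} with final temperature $n^4\kappa\Sigma$. The intervals $(2n^4,(2+\epsilon_0)n^4)$ overlap for large $n$.

Finally, horizontal translations preserve $\A$ and $\Sigma$. A nonzero doubly symmetric velocity depends on $x_1$, so its orbit is a circle. Orbits of different norms are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Choose $\kappa\in(2,2+\epsilon_0)$ with $\kappa\pi^2/\sqrt3<r$. Apply Theorem \ref{saw}(b) to $\kappa\Sigma$, and Theorem \ref{saw}(c) to the partial sums of its Fourier series.
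\end{proof}

\section{Dimension of the fibres of $\Am$}\label{s5}

We combine a Dirichlet quotient argument \cite{BT}, used for \eqref{B} in \cite{BFL}, with the gaps between sums of two squares, as in \cite{MPS}. The level of the cone is allowed to rise with time.

\begin{proof}[Proof of Theorem \ref{fin}]
Take two mirror-symmetric pasts ending at the given points, and keep the notation of Section \ref{s3}. Let $h=\|\nabla u\|_2^2+\|\nabla\tilde u\|_2^2\le2R^2$. By \eqref{E} with $\kappa=1$,
\begin{equation}\label{diss}
\int_{-\infty}^0h\,dt\le C_R .
\end{equation}

\textbf{Step 1: A moving cone.}
Put $y=\Lambda^{-3/2}w$, so that $\|A^{1/2}y\|_2^2=X$ and $\|Ay\|_2^2=D$. By \eqref{diff}, $\dot y+Ay=f+g$, where
\[
\|g\|_2^2\le Y,\qquad\|f\|_2\le C\|u\otimes w+w\otimes\tilde u\|_{H^{-1/2}} .
\]
For $\gamma\ge2$, split $u=u^\flat+u^\sharp$ at the frequency $\sqrt\gamma$, and likewise $\tilde u$. Then $\|u^\flat\|_\infty\le C\sqrt{\ln\gamma}\|\nabla u\|_2$ and $\|u^\sharp\|_2\le\gamma^{-1/2}\|\nabla u\|_2$. Use the dual form of \eqref{prod} for $u^\flat$, and $L^{4/3}\subset H^{-1/2}$ for $u^\sharp$. This gives $\|f\|_2^2\le Ch(X\ln\gamma+D/\gamma)$.

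Let $J=\|(A-\gamma)y\|_2$. Then $\sqrt D\le J+\gamma\|y\|_2$ and $X\le\|y\|_2\sqrt D$. Together with \eqref{Y1}, this yields
\begin{align*}
\|f\|_2^2&\le Ch\ln\gamma\,\big(\gamma\|y\|_2^2+J^2/\gamma\big),\\
8|\dot Y|/\gamma&\le(2+C_R/\gamma)Y+C_RJ^2/\gamma^2+C_R\|y\|_2^2 .
\end{align*}
Now let $\gamma=\gamma(t)$ satisfy $0\le\dot\gamma\le\gamma^2$, and set $q=X-\gamma\|y\|_2^2-8Y/\gamma$. Then
\begin{align*}
\dot q+2\gamma q&=-2J^2+2\langle(A-\gamma)y,f+g\rangle-\dot\gamma\|y\|_2^2-16Y+8\dot\gamma\gamma^{-2}Y-8\dot Y/\gamma\\
&\le-J^2+2\|f\|_2^2-\dot\gamma\|y\|_2^2-6Y+8|\dot Y|/\gamma .
\end{align*}
Hence there are $K$ and $\gamma_0$, depending only on $R$, such that for $\gamma\ge\gamma_0$
\begin{equation}\label{move}
\dot q+2\gamma q\le-\tfrac12J^2+\big(Kh\gamma\ln\gamma+K-\dot\gamma\big)\|y\|_2^2 .
\end{equation}

\textbf{Step 2: Choice of the level.}
The eigenvalues of $A$ are sums of two squares. Given $\ell$, take distinct primes $p_1,\dots,p_\ell\equiv3\pmod4$. If $n+i\equiv p_i\pmod{p_i^2}$ for $1\le i\le\ell$, then none of $n+1,\dots,n+\ell$ is a sum of two squares. By the Chinese remainder theorem, such $n$ form an arithmetic progression.

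Taking $\ell$ large, we obtain a periodic Lipschitz function $\chi:\mathbb R\to[0,1]$ that vanishes on an interval of length one and equals $1$ within distance $\sqrt{2K}$ of the spectrum of $A$. For $T>0$, define $\gamma$ on $[-T,0]$ by
\[
\dot\gamma=K\big(h\gamma\ln\gamma+\chi(\gamma)\big),\qquad\gamma(-T)=\gamma_0 .
\]
After increasing $\gamma_0$, we have $\dot\gamma\le\gamma^2$. Where $\chi(\gamma)<1$, we have $J^2\ge2K\|y\|_2^2$. So the right side of \eqref{move} is nonpositive at all times. Moreover, by \eqref{diss},
\[
\int_{\gamma_0}^{\gamma(0)}\frac{\mathbf 1_{\{\chi(s)=0\}}}{s\ln s}\,ds\le K\int_{-T}^0h\,dt\le C_R .
\]
The integral on the left diverges as its upper limit tends to infinity. Hence $\gamma(0)\le\Gamma$, where $\Gamma$ depends on $R$ but not on $T$.

\textbf{Step 3: Conclusion.}
We have $q(0)\le e^{-2\gamma_0T}X(-T)$. Letting $T\to\infty$ gives, at time $0$,
\[
\|w\|_{H^{-1/2}}^2\le\Gamma\|w\|_{H^{-3/2}}^2+8Y/\gamma_0 .
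\]
Let $N$ be the number of eigenvalues of $A$ not exceeding $2\Gamma$. Then $\Gamma\|w\|_{H^{-3/2}}^2\le\Gamma\|P_Nw\|_2^2+\frac12\|w\|_{H^{-1/2}}^2$, and the stated inequality follows. On a fibre, \eqref{regb} and interpolation give $\|w\|_2\le C_R\|P_Nw\|_2^{4/5}$. The fibre is thus a $\frac45$-H\"older image of a bounded subset of $\mathbb R^N$, so its fractal dimension is at most $5N/4$.
\end{proof}

We close with the points that our arguments do not settle.
\begin{itemize}
\item[-] The norm $\|\theta\|_{2,1}$ enters only through the Lipschitz bound in \eqref{regb}. For $\theta\in L^2$ that bound loses a factor $\sqrt{\ln M}$, which causes the remainder in Theorem \ref{main}(ii). Whether $P_\theta$ is injective on $\A_r$ for some $r>0$ remains open.
\item[-] By Theorem \ref{saw}, $\kappa=2$ is the exact onset of non-uniqueness over $\kappa\Sigma$ in $\Am$. We do not claim that $2\pi^2/\sqrt3$ is optimal among all temperatures.
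\item[-] The proof of Theorem \ref{fin} uses the symmetry only through \eqref{diss}, so it applies to any family of pasts with uniformly bounded total dissipation. Steady shear flows violate \eqref{diss}, and we do not know whether the full fibres $F(\theta)$ are always finite dimensional.
\end{itemize}

\end{document}
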